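\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Suppression of Photon Number Coherence to All Orders in a Quantum Dot-Cavity System Excited by Nested SUPER Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many quantum-cryptographic protocols need single photons without photon number coherence (PNC). Recent simulations show that two-color swing-up (SUPER) excitation lowers the PNC of a quantum dot-cavity source by about one order of magnitude. We prove that it can be lowered without bound, at fixed pulse duration and with almost complete inversion, if the second pulse is nested in the flank of the first and the detunings have the ratio $3:7$. The PNC emitted after the pulses, and the coherent amplitude behind a smooth spectral filter, then decay faster than every power of the detuning. The total, unfiltered PNC also tends to zero. With shortened pulses it reaches the exponent $-2$ in the peak Rabi frequency, which we show to be optimal among all drives of bounded duration. These asymptotic results hold with non-Markovian phonons at any temperature, radiative and cavity losses, and an untruncated cavity mode.
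\end{abstract}

\maketitle

Security proofs for BB84-type quantum key distribution usually assume that the source emits no coherence between different photon numbers~\cite{LoPreskill2007,Bozzio2022}. A coherently excited quantum dot (QD) violates this assumption, because the laser imprints its phase on the emission~\cite{Loredo2019}. The resulting photon number coherence (PNC) can be scrambled afterwards, but imperfect scrambling needs its own security analysis~\cite{Cao2015,Curras2023}. It is therefore attractive to avoid PNC at the source.

Low PNC has been obtained with incoherent phonon-assisted pumping~\cite{Bozzio2022} and with schemes that use the biexciton as a third level~\cite{Karli2024,Karli2024b}. For a resonantly driven two-level QD, phonons can even increase it~\cite{Hagen2025}. A coherent alternative is the Swing-UP of quantum EmitteR population (SUPER) scheme, which uses two red-detuned pulses~\cite{Bracht2021,Bracht2023a,Vannucci2024,Kerber2026}. Their Stark shift moves the QD out of resonance with a cavity while it is being excited~\cite{Heinisch2024,Bracht2023b}. Hagen \textit{et al.}~\cite{Hagen2026} showed numerically that this reduces the time-integrated PNC to $0.10$~ps. A resonant pulse of equal duration gave $1.14$~ps, or $0.71$~ps at the most favorable pulse area. To our knowledge this is the best result for the model. It leaves open how far the reduction can go.

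We answer this question analytically by changing the timing and the frequencies of the two pulses. Three established ideas enter. The inversion mechanism is Stark-chirped adiabatic passage~\cite{Rickes2000} in the bichromatic form of Gu\'erin, Yatsenko and Jauslin~\cite{Guerin2001,Yatsenko2002}; two-color Floquet driving has also been applied to QDs~\cite{Yan2025}. The choice of frequencies is guided by the selection rules of harmonic generation~\cite{Alon1998}. The proof adapts Nenciu's construction of superadiabatic projectors~\cite{Nenciu1993}; see Ref.~\cite{Burgarth2021} for related results on open systems. What is new is a parity that survives the inversion to all orders in the presence of the cavity, the phonons and the losses, together with its consequences for the PNC.

In this article, we first define the figures of merit and the pulses. We then state the suppression theorem and compare it with limits that hold for every drive. The proofs are in the appendices.

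\section{Measures of Photon Number Coherence}
Let $a$ be the cavity annihilation operator and $\ket m$ its Fock states. In the frame rotating at the exciton frequency we write
\begin{equation}
\rho_{01}(t)=\big\langle\,\ket0\bra1\,\big\rangle,\qquad \alpha(t)=\av a .
\end{equation}
The two quantities coincide if at most one photon is present. The mean amplitude $\alpha$ produces the interference fringes by which PNC is measured~\cite{Loredo2019}. The figure of merit of Refs.~\cite{Hagen2025,Hagen2026} is
\begin{equation}
\tilde\rho_{01}=\int_{-\infty}^{\infty}|\rho_{01}(t)|\,dt .
\end{equation}

In an experiment, the lasers are rejected by a time gate or a spectral filter. For pulses that end at $t=\tau$, the corresponding figures of merit are
\begin{equation}
\tilde\rho_{01}^{\,\rm post}=\int_\tau^\infty|\rho_{01}|\,dt,\qquad
\tilde\alpha_h=\int_{-\infty}^\infty|h*\alpha|\,dt .
\end{equation}
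Here $h$ is the impulse response of the filter. We require it to be smooth and to decay, with all derivatives, faster than any power of $t$. A causal, passive example of width $w$ is
\begin{equation}\label{eq:filter}
\hat h(\omega)=\int h(t)e^{i\omega t}dt=\exp\!\big(1-\sqrt{1-i\omega/w}\,\big).
\end{equation}

\section{Driven QD-Cavity System}
We use the model of Ref.~\cite{Hagen2026} without a photon-number cutoff and set $\hbar=1$. With $\sigma=\ket G\bra X$ and $n=\sigma^\dagger\sigma$,
\begin{align}
H&=-\tfrac12\big(\Omega(t)\sigma^\dagger+\Omega^*(t)\sigma\big)+H_1,\\
H_1&=\omega_{CX}a^\dagger a+g(a\sigma^\dagger+a^\dagger\sigma)+(\delta+B)n+H_b .
\end{align}
The phonons enter through $H_b=\sum_j\omega_jb_j^\dagger b_j$ and $B=\sum_j(c_jb_j^\dagger+c_j^*b_j)$. The constant $\delta$ allows for a static offset of the exciton. The master equation is
\begin{equation}
\dot\rho=-i[H,\rho]+\gamma\,\mathcal D_\sigma\rho+\kappa\,\mathcal D_a\rho ,
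\end{equation}
with $\mathcal D_O\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$ and $g,\gamma,\kappa>0$. Initially the QD is in $\ket G$, the cavity is empty, and the phonons are thermal with occupations $\bar n_j$. We assume only that
\begin{equation}\label{eq:moments}
\sum_j|c_j|^2\omega_j^k(2\bar n_j+1)<\infty,\qquad k=0,1,2,\dots
\end{equation}
This holds at every temperature for the deformation-potential coupling of a QD, which has a Gaussian cutoff~\cite{Krummheuer2002,Hagen2025}. We abbreviate $\rho_{XX}=\av n$, $\rho_{GX}=\av\sigma$ and $N=n+a^\dagger a$.

The two lasers are red-detuned by $3\lambda$ and $7\lambda$:
\begin{equation}\label{eq:drive}
\Omega(t)=\lambda\Big[f_1(t/\tau)\,e^{3i\lambda t}+f_2(t/\tau)\,e^{i(7\lambda t+\vt_0)}\Big].
\end{equation}
Their relative phase $\vt_0$ is arbitrary. We call the pulses \emph{nested} if $f_1,f_2$ are infinitely differentiable on $\mathbb R$ and, for some $0<s_1<s_2<1$,
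\begin{enumerate}
\item[(i)] $0\le f_1\le3$, with $f_1>0$ exactly on $(0,1)$;
\item[(ii)] $0\le f_2\le1$, with $f_2>0$ exactly on $(s_1,s_2)$;
\item[(iii)] $f_1\ge9/4$ on $[s_1,s_2]$ and $f_1(s_1)<\sqrt7<f_1(s_2)$.
\end{enumerate}
No pulse area has to be tuned. For an example, let $\beta(u)=\exp[1-1/(1-u^2)]$ for $|u|<1$ and $\beta=0$ otherwise, and take $f_1(s)=3\beta(2s-1)$ and $f_2(s)=\beta(10s-4)$. The small parameter is
\begin{equation}
\ve=\frac1{\lambda\tau}\le1 ,
\end{equation}
and both pulse areas are proportional to $1/\ve$.

\section{Dynamics under nested pulses}
\begin{theorem}\label{th:main}
Fix the device, the temperature, nested envelopes, a filter $h$ and a maximal duration $\tau_0$. For every $M$ there is a constant $C_M$ such that the following holds for all $\tau\le\tau_0$, $\ve\le1$ and $\vt_0$. The terms $o(1)$ vanish as $\ve\to0$, uniformly in $\tau$ and $\vt_0$.

(a) The PNC after the pulses obeys
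\begin{equation}
\tilde\rho_{01}^{\,\rm post}\le C_M\ve^M .
\end{equation}
Moreover, the multimode state $\rho_{\rm out}$ of all light leaving the cavity after $t=\tau$, with photon number $N_{\rm out}$, satisfies
\begin{equation}\label{eq:out}
\big\|\rho_{\rm out}-(-1)^{N_{\rm out}}\rho_{\rm out}(-1)^{N_{\rm out}}\big\|_1\le C_M\ve^M .
\end{equation}

(b) Without any time gate, the filtered amplitude obeys
\begin{equation}
\tilde\alpha_h\le C_M\ve^M .
\end{equation}

(c) The QD is inverted while the cavity stays empty:
\begin{equation}
\rho_{XX}(\tau)\ge1-\gamma\tau-o(1),\qquad \max_{t\le\tau}\av{a^\dagger a}=o(1).
\end{equation}

(d) Without gate or filter,
\begin{equation}\label{eq:total}
\tilde\rho_{01}\le\Big[\frac12+o(1)\Big]\frac{g\tau}{\lambda}+C_M\ve^M .
\end{equation}
\end{theorem}

For the device of Ref.~\cite{Hagen2026} and any fixed duration, part (d) shows that $\tilde\rho_{01}$ falls below $0.10$~ps, and below any other positive value, once $\lambda$ is large enough. By part (c) this costs little excitation. For $\gamma=10^{-3}\,\text{ps}^{-1}$~\cite{Hagen2025} and $\tau=10$~ps, the limiting occupation is at least $0.99$. Part (c) also shows that the time gate discards a vanishing number of photons.

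Equation~\eqref{eq:out} is stronger than a bound on a mean amplitude. It controls, in trace norm, all coherences between photon numbers of opposite parity, in all temporal modes at once.

The mechanism can be pictured as follows. The first laser creates dressed states with splitting $\lambda R$, where
\begin{equation}
R=\sqrt{9+f_1^2}.
\end{equation}
The second laser lies $4\lambda$ below the first and couples the dressed states resonantly at $R=4$, that is, at $f_1=\sqrt7$. On the rising flank the second laser is on, so the crossing is avoided and the QD passes adiabatically to the upper dressed state. On the falling flank it is off, so the QD stays in that state and ends in $\ket X$.

Both detunings are odd multiples of $\lambda$. For frozen envelopes, therefore, $\Omega(t+\pi/\lambda)=-\Omega(t)$, and the periodic response contains only odd harmonics of $\lambda$. The emission line is the zeroth harmonic and is forbidden. The coherent light generated during the pulses thus lies at least $\lambda$ away from the line, where the filter removes it.

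This picture neglects transients, which phonons, photon emission and the changing envelopes could all generate. The proof shows that every process that changes a suitably dressed excitation parity stays off resonance, in every order. The nesting ensures this by keeping the second laser off whenever it could open a further resonance.

\section{Limits of PNC control}
The next result shows what no drive can achieve.

\begin{theorem}\label{th:floor}
(a) Let $\Omega$ be any smooth, rapidly decaying drive, and let $\mathcal N=\int(\gamma\rho_{XX}+\kappa\av{a^\dagger a})\,dt$ be the mean number of emitted photons. With $F=(\kappa/2-i\omega_{CX})\Omega-\dot\Omega$,
\begin{equation}\label{eq:sum}
g\mathcal N=\operatorname{Re}\int F^*\alpha\,dt .
\end{equation}
Hence, for a filter with $\hat h\neq0$,
\begin{equation}\label{eq:filterfloor}
\tilde\alpha_h\ge g\mathcal N\Big[\int\frac{d\omega}{2\pi}\Big|\frac{\hat F(\omega)}{\hat h(\omega)}\Big|\Big]^{-1}.
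\end{equation}

(b) There are constants $c,C>0$, depending only on the device, the temperature and $\tau_0$, with the following property. Every drive that is supported in $[0,\tau_0]$, has $|\Omega|\le\Omega_{\max}$, and raises $\rho_{XX}$ to $1/2$ at some time in $[0,\tau_0]$, gives
\begin{equation}\label{eq:floor}
\tilde\rho_{01}\ge\frac{c}{(\Omega_{\max}+C)^2}.
\end{equation}
\end{theorem}

Equation~\eqref{eq:sum} is a form of the optical theorem. A source that emits at all must radiate some coherent light at the frequencies of its drive. For a resonant Gaussian pulse of fixed width and area $\Theta$, and the filter \eqref{eq:filter}, Eq.~\eqref{eq:filterfloor} gives $\tilde\alpha_h\ge{\rm const}\cdot\mathcal N/\Theta$. Nested pulses of fixed duration give $\tilde\alpha_h=O(\Theta^{-M})$ for every $M$. Their advantage over resonant excitation therefore grows faster than any power of the pulse area.

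The two theorems also fix the best possible scaling of the unfiltered PNC. Let $\tilde\rho_{01}^{\,\min}$ be the infimum over the drives in Theorem~\ref{th:floor}(b). Choose nested pulses with $\lambda=\Omega_{\max}/4$ and $\tau=\tau_0(\lambda\tau_0)^{-1+\nu}$, where $0<\nu<1$. Then $\rho_{XX}(\tau)\to1$, and Eq.~\eqref{eq:total} with $M\ge2/\nu$ gives $\tilde\rho_{01}=O(\Omega_{\max}^{-2+\nu})$. Since $\nu$ is arbitrary, comparison with Eq.~\eqref{eq:floor} yields
\begin{equation}
\lim_{\Omega_{\max}\to\infty}\frac{\ln\tilde\rho_{01}^{\,\min}}{\ln\Omega_{\max}}=-2 .
\end{equation}
Two red-detuned lasers thus attain the optimal exponent.

For short pulses, the tunability found in Ref.~\cite{Hagen2026} is retained. Replace $f_2$ by $uf_2$ with $0\le u\le1$. The lasers alone would leave the QD in a pure state that depends continuously on $u$. Its exciton occupation is $o(1)$ at $u=0$ by the ordinary adiabatic theorem, and $1-o(1)$ at $u=1$ by Theorem~\ref{th:main}(c) with $\tau\to0$. It therefore equals $1/2$ for some $u$. By Duhamel's formula, the cavity, the phonons and the losses change the state at $t=\tau$ by $O(\tau)$ in trace norm. The second pulse area thus tunes $|\rho_{GX}(\tau)|$, the source of the subsequent PNC, from $O(\ve^M)$ up to $\frac12-O(\tau)$.

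\section{Conclusion}
In the model of Ref.~\cite{Hagen2026}, SUPER excitation is not limited to a reduction of the PNC by a constant factor. Nested pulses suppress the gated and the filtered PNC beyond all orders, at fixed duration and with phonons fully included. The unfiltered PNC has a floor with exponent $-2$ in the peak Rabi frequency, and nested pulses attain this exponent.

The results are asymptotic. We have neither evaluated the constants $C_M$ nor simulated the pulses, and we claim no improvement at the particular laser powers of Ref.~\cite{Hagen2026}. The avoided crossing has a width of about $\lambda f_2/8$, so large pulse areas are needed. In a real QD, the validity of the two-level and rotating-wave descriptions limits $\lambda$. Finally, Eq.~\eqref{eq:out} does not cover coherences between photon numbers of equal parity. These require multiphoton emission, whose probability tends to zero by Theorem~\ref{th:main}(c), but we prove no rate for them.

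\section*{Appendix A: Dressed states and their frequencies}
In Appendices A--D we use the slow time $s=t/\tau$ and the fast angle $\vt=4s/\ve+\vt_0$. Both QD and cavity are taken in the frame of the first laser, so that $\alpha=e^{3is/\ve}\av a$. The master equation becomes
\begin{equation}\label{eq:scaled}
\frac{d\rho}{ds}=(\ve^{-1}L_0+\tau L_1)\rho ,
\end{equation}
where $L_1=-i[H_1,\cdot\,]+\gamma\mathcal D_\sigma+\kappa\mathcal D_a$, $L_0=-i[H_0+3a^\dagger a,\cdot\,]$ and
\begin{equation}
H_0=3n-\frac{f_1}2(\sigma^\dagger+\sigma)-\frac{f_2}2(e^{i\vt}\sigma^\dagger+e^{-i\vt}\sigma).
\end{equation}
For $s\le0$ the state is stationary. We cover the $s$ axis by $\mathcal O=\mathbb R\setminus[s_1,s_2]$ and an open interval $\mathcal J$ slightly larger than $[s_1,s_2]$.

\begin{lemma}\label{lem:floquet}
On each of $\mathcal O$ and $\mathcal J$ there is a smooth orthonormal QD basis $w_\pm(s,\vt)$, $2\pi$-periodic in $\vt$, with
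\[
(-4i\partial_\vt+H_0)w_\pm=\mu_\pm(s)\,w_\pm .
\]
Put $r=\mu_+-\mu_-$. On $\mathcal O$ the basis is independent of $\vt$ and $3\le r\le\sqrt{18}$. On $\mathcal J$ one has $0<r<1/2$.
\end{lemma}

\begin{proof}
On $\mathcal O$ we have $H_0=\frac32+\frac R2Z$, where $Z$ is the Pauli operator of the dressed states. We take its eigenvectors, so $r=R$.

On $[s_1,s_2]$, conjugate the Floquet operator $-4i\partial_\vt+H_0$ with $e^{-i\vt(1+Z)/2}$ and drop the constant $-\frac12$. The result is
\[
K=-4i\partial_\vt+\tfrac d2Z+V(\vt),\qquad d=R-4 .
\]
Conditions (i)--(iii) give $|d|\le\frac14$. The transformed second laser $V$ is traceless and has norm $f_2/2\le\frac12$. In terms of the dressed ladder operators $Z_\pm$,
\[
\sigma^\dagger=(1-v)Z_+-vZ_--\frac{f_1}{2R}Z,\qquad v=\frac{R-3}{2R}<0.15 ,
\]
and the conjugation sends $Z_\pm$ to $e^{\pm i\vt}Z_\pm$. The $\vt$-average of $\frac d2Z+V$ is therefore $\bar K=\frac d2Z+\frac12f_2v(Z_++Z_-)$. Its eigenvalues are $\pm r_0/2$ with $r_0=(d^2+f_2^2v^2)^{1/2}<0.3$.

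The operator $-4i\partial_\vt$ has the doubly degenerate eigenvalues $4\mathbb Z$, and the perturbation has norm at most $\frac58$. So $K$ has exactly two eigenvalues in $[-\frac58,\frac58]$. The perturbation is traceless, so the propagator over one period has determinant one, and the two eigenvalues are $\pm r/2$ with $r\ge0$.

Split an eigenvector for $r/2$ into its average $u_0$ and the rest $u_1$. Projecting the eigenvalue equation on the nonzero harmonics gives $(4-\frac54)\|u_1\|\le\frac12\|u_0\|$. Projecting it on the average then gives $\|(\bar K-\frac r2)u_0\|\le\frac12\|u_1\|\le\frac1{11}\|u_0\|$. Hence $r\le r_0+\frac2{11}<\frac12$.

It remains to exclude $r=0$. On $(s_1,s_2)$, order the Fourier basis as $\dots,e^{ik\vt}\ket X,e^{ik\vt}\ket G,e^{i(k+1)\vt}\ket X,\dots$. The Floquet operator is then tridiagonal, with nonzero off-diagonal entries $-f_1/2$ and $-f_2/2$. The Wronskian of two square-summable solutions for the same eigenvalue is constant and tends to zero. Every eigenvalue is therefore simple, and $r>0$. At $s_1$, $s_2$ and just outside them, $r=|d|\in(0,\frac12)$ by (iii).

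The propagator over one period thus has distinct eigenvalues on $\mathcal J$. Its eigenvectors can be chosen smooth in $s$, and propagating them in $\vt$ yields $w_\pm$.
\end{proof}

On $\mathcal J$ let $E=\ket{w_+}\bra{w_+}$. Because $d$ changes sign, $E$ projects on the lower dressed state to the left of $s_1$ and on the upper one to the right of $s_2$. We continue $E$ in this way to all $s$. It is smooth, with $E=\ket G\bra G$ for $s\le0$ and $E=\ket X\bra X$ for $s\ge1$. Define
\begin{equation}
S=2E-1,\qquad \Pi=S\,(-1)^{a^\dagger a},\qquad P_0\rho=\Pi\rho\Pi .
\end{equation}
The inversion turns $\Pi=(-1)^N$ into $\Pi=-(-1)^N$, so $P_0$ is the same map before and after the pulses.

Let $B_0=B$ and $B_{k+1}=i[H_b,B_k]$. A \emph{word} is a finite product of $a$, $a^\dagger$, $\ket0\bra0$, $(-1)^{a^\dagger a}$ and the $B_k$. An \emph{observable} is a finite sum of words multiplied by QD matrices that are smooth in $(s,\vt)$, periodic in $\vt$ and polynomial in $\tau$. A \emph{superoperator} is a finite sum of maps $\rho\mapsto O\rho O'$ with observables $O,O'$. On $\mathcal O$ we admit only $\vt$-independent coefficients. In all algebraic steps the $B_k$ are treated as noncommuting symbols, so no coefficient depends on the bath.

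An observable is even or odd if $\Pi O\Pi=\pm O$, and a superoperator if $P_0XP_0=\pm X$. We define $X^\ddagger$ by $\Tr(O\,X\rho)=\Tr[(X^\ddagger O)\rho]$ and set
\begin{equation}
\begin{aligned}
D_0&=4\partial_\vt+L_0^\ddagger, & D_1&=\partial_s+\tau L_1^\ddagger,\\
\Delta_0&=4\partial_\vt-[L_0,\cdot\,], & \Delta_1&=\partial_s-\tau[L_1,\cdot\,].
\end{aligned}
\end{equation}
The $D_i$ map observables to observables, and
\begin{equation}\label{eq:heis}
\frac{d}{ds}\av O=\av{\ve^{-1}D_0O+D_1O}.
\end{equation}
The $\Delta_i$ are derivations on the superoperators. Note that $D_0E=0$ and $\Delta_0P_0=0$.

\begin{lemma}\label{lem:inverse}
On each of $\mathcal O$ and $\mathcal J$, $\Delta_0$ is invertible on odd superoperators, $D_0$ on odd observables, and $D_0+3i$ on even observables.
\end{lemma}

\begin{proof}
Consider $e^{ik\vt}\ket{w_l}\bra{w_{l'}}W$, where the word $W$ raises the photon number by $p$ and $\mu_l-\mu_{l'}=qr$. It has parity $(-1)^{p+q}$, and $D_0$ multiplies it by $i$ times the frequency
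\begin{equation}\label{eq:freq}
4k+3p+qr .
\end{equation}
For a map $\rho\mapsto O\rho O'$, $\Delta_0$ acts as $D_0$ on each of the two factors. The labels therefore add, and $|q|\le2$.

Let $p+q$ be odd. On $\mathcal J$, the frequency is an odd integer for $q=0$, and it is not an integer for $q\ne0$ because $0<|q|r<1$. On $\mathcal O$ we have $k=0$. There the frequency is nonzero because $3p\neq0$ for $q=0$, $r\notin6\mathbb Z$ for $|q|=1$, and $2r\in[6,8.5]$ is not an odd multiple of $3$ for $|q|=2$.

The frequencies are thus bounded away from zero, locally uniformly in $s$. Dividing Fourier coefficients by them preserves smoothness. Adding $3i$ to $D_0$ replaces $p$ by $p+1$, which proves the last claim.
\end{proof}

\section*{Appendix B: Phononic and photonic moments}
We work with finitely many phonon modes. All constants depend on them only through the sums \eqref{eq:moments}, so the bounds carry over to the continuum limit.

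\begin{lemma}\label{lem:moments}
For words $W,W'$, the norm $\|W\rho(t)W'\|_1$ is bounded for $t\le2\tau_0$, uniformly over all drives that start at $t=0$.
\end{lemma}

\begin{proof}
Since $\|W\rho W'\|_1^2\le\av{W^\dagger W}\av{W'W'^\dagger}$, it suffices to bound expectation values of words. By the Cauchy--Schwarz inequality, cavity and phonon words can be treated separately.

The drive commutes with $Q=(1+a^\dagger a)^m$, the cavity loss decreases $\av Q$, and the coupling contributes at most ${\rm const}\cdot g\av Q$ to its derivative. Gr\"onwall's inequality bounds $\av Q$.

Next, let $\Phi$ be a real linear combination of the $B_k$. Fix $t_1$ and put $\Phi_t=e^{iH_b(t_1-t)}\Phi e^{-iH_b(t_1-t)}$. The commutator $[B,\Phi_t]$ is a number, bounded by Eq.~\eqref{eq:moments}, and
\[
\frac d{dt}\av{\Phi_t^{2m}}=2m\,i[B,\Phi_t]\,\av{n\,\Phi_t^{2m-1}} .
\]
By H\"older's inequality, $\av{\Phi_t^{2m}}^{1/2m}$ grows at a bounded rate from its thermal value. Setting $t=t_1$ bounds all moments of $\Phi$. Every phonon word is a linear combination of powers of such fields, by polarization and the canonical commutation relations.
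\end{proof}

Once the drive is off, the moments of $N$ cannot increase, and $\av N$ decays at least at the rate $\Gamma=\min(\gamma,\kappa)$. We will also use
\begin{equation}\label{eq:interp}
|\Tr O\eta|\le2\big(\|\eta\|_1\,\|O^\dagger O\eta\|_1\big)^{1/2}.
\end{equation}
To see this, split the spectrum of $|O|$ at $\Lambda$. This gives $\|O\eta\|_1\le\Lambda\|\eta\|_1+\Lambda^{-1}\|O^\dagger O\eta\|_1$, and we minimize over $\Lambda$.

\section*{Appendix C: The conserved parity}
\begin{lemma}\label{lem:series}
On each of $\mathcal O$ and $\mathcal J$ there is a unique formal series of superoperators $P=P_0+\ve P_1+\ve^2P_2+\cdots$ with
\begin{equation}\label{eq:formal}
P^2=1,\qquad(\Delta_0+\ve\Delta_1)P=0 .
\end{equation}
The two series agree on $\mathcal O\cap\mathcal J$, and $P_1$ is odd. For $j\ge1$, $P_j$ vanishes if $s\le0$ or $s\ge1$.
\end{lemma}

\begin{proof}
Suppose that $P^{(j)}=\sum_{l\le j}\ve^lP_l$ satisfies
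\[
(P^{(j)})^2=1+\ve^{j+1}U+\cdots,\quad(\Delta_0+\ve\Delta_1)P^{(j)}=\ve^{j+1}T .
\]
This holds for $j=0$ with $U=0$. Since $P^{(j)}$ commutes with its square, $U$ is even. Applying $\Delta_0+\ve\Delta_1$ to the first relation gives $\Delta_0U=TP_0+P_0T=2P_0T_{\rm even}$. We set
\begin{equation}
P_{j+1}=-\tfrac12P_0U-\Delta_0^{-1}T_{\rm odd}.
\end{equation}
Then $\{P_0,P_{j+1}\}=-U$ and $\Delta_0P_{j+1}=-T$, which completes the induction. In particular, $P_1$ is odd.

If two solutions first differ at order $j$, their difference at that order anticommutes with $P_0$ and is annihilated by $\Delta_0$. It vanishes by Lemma~\ref{lem:inverse}. This argument applies on any subinterval. On $\mathcal O\cap\mathcal J$, the $\vt$-independent series also solves the periodic problem, so the two series agree. Where both lasers are off, $P_0$ itself solves Eq.~\eqref{eq:formal}, so all corrections vanish.
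\end{proof}

Now let $\eta=P^{(M)}\rho-\rho$, evaluated along $\vt=4s/\ve+\vt_0$. It vanishes for $s\le0$. Equations~\eqref{eq:scaled} and \eqref{eq:formal} give
\begin{equation}
\frac{d\eta}{ds}=(\ve^{-1}L_0+\tau L_1)\eta+\ve^M(\Delta_1P_M)\rho .
\end{equation}
The propagator of the master equation is completely positive and trace preserving, so it does not increase the trace norm. The source term is bounded by Lemma~\ref{lem:moments}. Hence
\begin{equation}\label{eq:eta}
\|\eta(s)\|_1\le C_M\ve^M,\qquad -1\le s\le2 .
\end{equation}

For an odd observable $O$ we have $\Tr O\eta=-2\av O+\sum_{j=1}^M\ve^j\av{P_j^\ddagger O}$. We use this with $2M$ in place of $M$ and bound the left side by Eqs.~\eqref{eq:interp}, \eqref{eq:eta} and Lemma~\ref{lem:moments}. The result is
\begin{equation}\label{eq:odd}
\av O=\frac12\sum_{j=1}^{M-1}\ve^j\av{P_j^\ddagger O}+O(\ve^M),\qquad O\text{ odd}.
\end{equation}

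\section*{Appendix D: Proof of Theorem~\ref{th:main}}
Throughout, $A$ stands for either $a$ or $\ket0\bra1$. Both are odd and obey $D_0A=-3iA$.

\textit{Part (a).} At $s=1$, Eq.~\eqref{eq:eta} reads $\|\rho-P_0\rho\|_1\le C_M\ve^M$. The later evolution commutes with $P_0$ and is contractive, so this bound holds for all $t\ge\tau$. The quantum channel that maps $\rho(\tau)$ to $\rho_{\rm out}$ conserves the excitation number when the emitted photons are counted. It therefore intertwines the two parity operations, and Eq.~\eqref{eq:out} follows.

Since $2\av A=\Tr A(\rho-P_0\rho)$, Eq.~\eqref{eq:interp} gives $|\av A|\le C\ve^{M/2}$ for all $t\ge\tau$. We also have $|\av A|\le\av N^{1/2}\le Ce^{-\Gamma(t-\tau)/2}$. We integrate the geometric mean of these bounds. As $M$ is arbitrary,
\begin{equation}\label{eq:tail}
\int_\tau^\infty|\av A|\,dt\le C_M\ve^M .
\end{equation}

\textit{Part (b).} Let the observable $O$ have compact support in $(-1,2)\cap\mathcal O$ or in $(-1,2)\cap\mathcal J$. For a smooth function $\varphi$, put
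\[
I[\varphi,O]=\int\varphi(s)\,e^{3is/\ve}\av O\,ds .
\]
We claim that for every such $O$ and every $m$,
\begin{equation}\label{eq:claim}
|I[\varphi,O]|\le C_{m,O}\,\ve^m\max_{j\le m}\,\sup_{[-1,2]}|\varphi^{(j)}| .
\end{equation}
The case $m=0$ is Lemma~\ref{lem:moments}. Assume the claim for $m$ and all $O$. If $O$ is odd, Eq.~\eqref{eq:odd} writes $I[\varphi,O]$ as a sum of terms $\frac12\ve^jI[\varphi,P_j^\ddagger O]$ with $j\ge1$, plus a remainder of order $\ve^{m+1}\sup|\varphi|$. If $O$ is even, write $O=(D_0+3i)O'$ by Lemma~\ref{lem:inverse}. Equation~\eqref{eq:heis} and an integration by parts give
\[
I[\varphi,O]=-\ve I[\varphi,D_1O']-\ve I[\varphi',O'].
\]
In both cases we gain a factor $\ve$ and the support does not grow. This proves the claim for $m+1$.

Choose a smooth cutoff $\chi(s)$ with support in $(-1,2)$ and $\chi=1$ on $[0,1]$. By Eq.~\eqref{eq:tail}, $(1-\chi)\alpha$ contributes at most $\|h\|_1C_M\ve^M$ to $\tilde\alpha_h$. The rest is $(h*\chi\alpha)(t)=\tau I[\varphi,\chi a]$ with $\varphi(s)=h(t-\tau s)$. A partition of unity and Eq.~\eqref{eq:claim} bound it by
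\[
C_M\ve^M\max_{j\le M}\,\sup_{|u|\le2\tau_0}|h^{(j)}(t-u)| ,
\]
which is integrable in $t$.

\textit{Part (c).} If $O=D_0O'$, then Eq.~\eqref{eq:heis} shows that the integral of $\av O$ over any subinterval of $[0,1]$ is $O(\ve)$. With a partition of unity, this applies to every odd observable.

Terms with $|p|=|q|=1$ are even. Their frequencies \eqref{eq:freq} are not integers on $\mathcal J$ and equal $\pm3\pm R$ on $\mathcal O$. They vanish only where $f_1=0$. Cutting out intervals of length $b$ at $s=0$ and $s=1$ bounds the integral of such a term by $Cb+C_b\ve$, which is $o(1)$ because $b$ is arbitrary. We call both kinds of terms negligible.

Now $d\av E/ds=\av{D_1E}$, where
\begin{align*}
D_1E={}&\partial_sE+i\tau\big[(\delta+B)n+g(a\sigma^\dagger+a^\dagger\sigma),E\big]\\
&+\gamma\tau\big(\sigma^\dagger E\sigma-\tfrac12\{n,E\}\big).
\end{align*}
All terms in the first line have $|q|=1$ and $|p|\le1$, so they are negligible. In the second line, $\sigma^\dagger E\sigma\ge0$, and $\frac12\{n,E\}$ equals $EnE\le1$ plus an odd term. Since $\av E=1$ at $s=0$, we obtain $\rho_{XX}(\tau)\ge1-\gamma\tau-o(1)$.

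Similarly, $d\av{a^\dagger a}/ds=ig\tau\av{a\sigma^\dagger-a^\dagger\sigma}-\kappa\tau\av{a^\dagger a}$. The first term has $|p|=1$ and is negligible, and the second is not positive. Hence $\av{a^\dagger a}=o(1)$ throughout the pulses.

\textit{Part (d).} We first show that $P_j^\ddagger A$ is divisible by $\tau$ for $j\ge1$. At $\tau=0$, the recursion of Lemma~\ref{lem:series} can be run on QD matrices alone. It yields a formal series $\tilde S=S+O(\ve)$ with $\tilde S^2=1$ and $(D_0+\ve\partial_s)\tilde S=0$. By uniqueness, $P$ at $\tau=0$ is conjugation by $\tilde S(-1)^{a^\dagger a}$. This maps $A$ to $-A$ in every order, which proves the divisibility.

Write $P_1^\ddagger A=2\tau Y$. Since $\ve\tau=1/\lambda$, Eq.~\eqref{eq:odd} becomes
\begin{equation}\label{eq:lead}
\av A=\lambda^{-1}\big[\av Y+O(\ve)\big]+O(\ve^M).
\end{equation}
The observable $Y$ is even, because $P_1$ and $A$ are both odd. The product rule $D_l(X^\ddagger O)=(\Delta_lX)^\ddagger O+X^\ddagger D_lO$ and the relation $\Delta_0P_1=-\Delta_1P_0$ give
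\[
(D_0+3i)Y=(L_1^\ddagger A)_{\rm even}.
\]
For $A=\ket0\bra1$, a direct calculation yields
\begin{align}
L_1^\ddagger A={}&-ig\sigma\big(\ket0\bra0-\ket1\bra1\big)-i\sqrt2g\,\sigma^\dagger\ket0\bra2\notag\\
&-(\tfrac\kappa2+i\omega_{CX})A+\sqrt2\kappa\ket1\bra2 .\label{eq:L1A}
\end{align}
The second line is odd. The even part of $\sigma$ is $\zeta S$, where $\zeta=\Tr E\sigma=\sum_k\zeta_k(s)e^{ik\vt}$ and $|\zeta|\le\frac12$. Therefore
\[
Y=-g\xi S\big(\ket0\bra0-\ket1\bra1\big)+Y',\qquad \xi=\sum_k\frac{\zeta_ke^{ik\vt}}{4k+3}.
\]
Here $Y'$ is a bounded QD matrix times $\ket0\bra2$, so $\av{Y'}=o(1)$ by part (c). Thus $|\av Y|\le g|\xi|+o(1)$.

Since $|4k+3|\ge1$, Parseval's identity bounds the $\vt$-average of $|\xi|^2$ by $\frac14$. Along $\vt=4s/\ve+\vt_0$, the Cauchy--Schwarz inequality then gives $\int_0^1|\xi|\,ds\le\frac12+o(1)$. Integrating Eq.~\eqref{eq:lead} over $0\le t\le\tau$ and adding Eq.~\eqref{eq:tail} proves Eq.~\eqref{eq:total}. \qed

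\section*{Appendix E: Proof of Theorem~\ref{th:floor}}
We return to the frame of the exciton and write $x=\rho_{XX}$, $y=\av{a^\dagger a}$ and $z=\rho_{GX}$.

\textit{Part (a).} The phonon coupling commutes with $N$ and with $a$. The following equations are therefore exact:
\begin{align*}
\dot x+\dot y&=\operatorname{Im}(\Omega^*z)-\gamma x-\kappa y,\\
\dot\alpha&=-(\tfrac\kappa2+i\omega_{CX})\alpha-igz .
\end{align*}
The first gives $\mathcal N=\int\operatorname{Im}(\Omega^*z)\,dt$. Eliminating $z$ with the second and integrating by parts gives Eq.~\eqref{eq:sum}. Parseval's identity and $|\hat h\hat\alpha|\le\tilde\alpha_h$ then give Eq.~\eqref{eq:filterfloor}.

\textit{Part (b).} All constants $K_l$ below are independent of the drive. By the Cauchy--Schwarz inequality and the bound on $\av{B^2}$ from Lemma~\ref{lem:moments}, on $[0,\tau_0]$ we have
\begin{align*}
\big|\dot z+\tfrac i2\Omega(2x-1)\big|&\le K_1(\sqrt x+\sqrt y),\\
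\big|\dot x-\operatorname{Im}(\Omega^*z)\big|+|\dot y|&\le K_1(x+y).
\end{align*}
The drive drops out of the derivative of $m=x(1-x)-|z|^2\ge0$. Using $|z|\le\sqrt x$, we find $\dot m+\dot y\le K_2(x+y)$.

Fix a small $z_0>0$. As long as $x\le\frac12$ and $|z|\le z_0$, we have $x\le2(m+z_0^2)$. Gr\"onwall's inequality then gives $x+y\le K_3z_0^2$. Choose $z_0$ with $K_3z_0^2<\frac12$. Since $x$ does reach $\frac12$, the modulus $|z|$ must reach $z_0$ earlier, at a first time $t_1\le\tau_0$.

Up to $t_1$ we have $|\dot z|\le\frac12(\Omega_{\max}+K_4)$. Hence $|z(t)-z(t_1)|\le z_0/2$ on $[t_1-\theta,t_1]$, where $\theta=z_0/(\Omega_{\max}+K_4)$. Equation~\eqref{eq:L1A} and the Cauchy--Schwarz inequality give, on this interval,
\[
\big|\dot\rho_{01}+(\tfrac\kappa2+i\omega_{CX})\rho_{01}+igz\big|\le K_5(x+y)\le\frac{gz_0}4 ,
\]
provided $z_0$ was chosen small enough.

We multiply the expression inside the modulus by $\sin[\pi(t_1-t)/\theta]$, integrate over the interval, and integrate the term $\dot\rho_{01}$ by parts. This yields
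\[
\Big(\frac\pi\theta+\Big|\frac\kappa2+i\omega_{CX}\Big|\Big)\,\tilde\rho_{01}\ge g\Big(z_0-\frac{z_0}2-\frac{z_0}4\Big)\frac{2\theta}\pi .
\]
Inserting $\theta$ gives Eq.~\eqref{eq:floor}. \qed

\end{document}
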